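\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\Large Planck value constraints on an arbitrarily varying $c$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A varying speed of light has been proposed as a cure for the puzzles of big bang cosmology. Coule objected that, if the universe is to stay out of the Planck epoch, a power law $c\propto a^n$ gives flatness only for fluids with $\gamma<10/9$ and never removes a cosmological constant. We let $c(t)$ be arbitrary and find necessary and sufficient conditions on the initial state, for every $\gamma>2/3$, every curvature and every $\Lambda$. With $\Lambda=0$ the bound $10/9$ holds for all histories of a closed universe, also in Brans-Dicke gravity, but does not restrict open universes. With $\Lambda\neq0$ no monotonic $c$ succeeds, and in a flat or open universe no $c$ succeeds at all. However, there is exactly one exception: closed universes with $\Lambda>0$, $\Omega_m\geq1$ and an expansion rate above a threshold that we determine. There a rise and fall in $c$ resolves the Planck, horizon, flatness and $\Lambda$ problems together, even with ordinary radiation, and the Planck epoch is never re-entered.
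\end{abstract}

\section*{1 Introduction}

The standard big bang model fits the observations only if several dimensionless numbers are given extreme values at the outset. We first recall them in the form needed later. For a fluid with $p=(\gamma-1)\rho c^2$ the Friedmann equations are
\begin{equation}\label{fr}
H^2=\frac{8\pi G}{3}\rho-\frac{kc^2}{a^2}+\lambda c^2,\qquad
\frac{\ddot a}{a}=-\frac{8\pi G}{3}b\rho+\lambda c^2 ,
\end{equation}
where $k=0,\pm1$, $\lambda=\Lambda/3$ and $b=(3\gamma-2)/2$. We take $\gamma$ to be a constant greater than $2/3$, so that $b>0$ and the fluid does not itself inflate. Radiation has $b=1$. Define
\begin{equation}
\Omega_m=\frac{8\pi G\rho}{3H^2},\qquad
\Omega_\Lambda=\frac{\lambda c^2}{H^2},\qquad
\epsilon=\frac{kc^2}{\dot a^2}=\Omega_m+\Omega_\Lambda-1 .
\end{equation}

\subsection*{1.1 The Planck problem}

A universe that starts with roughly the Planck size and density cannot grow into ours [1]. For radiation and $k\neq0$ the conserved quantity $\rho a^4$, in Planck units, is of order $\Omega_m(Ht_{pl})^{-2}\epsilon^{-2}$, where $t_{pl}$ is the Planck time. It has to be about $10^{120}$ or more. To produce such a number a mechanism must make $\epsilon$ small without making $Ht_{pl}$ large.

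\subsection*{1.2 The horizon problem}

Since an initial time $t_i$ light has covered the comoving distance
\begin{equation}
\chi=\int_{t_i}^{t}\frac{c\,dt}{a}.
\end{equation}
In the standard radiation era this is comparable with the comoving Hubble radius $c/\dot a$. A causal account of the observed uniformity requires $c/(\dot a\chi)\ll1$ when that era begins.

\subsection*{1.3 The flatness and $\Lambda$ problems}

Both $|\epsilon|$ and $|\Omega_\Lambda|$ grow while radiation or dust dominates, so both must once have been tiny. At a temperature of $1$ MeV, just before nucleosynthesis, one needs roughly
\begin{equation}\label{obs}
|\epsilon|<10^{-17},\qquad \Omega_\Lambda\sim10^{-35},\qquad Ht_{pl}<10^{-43}.
\end{equation}

\section*{2.0 Cosmology with a variable $c$}

Moffat [2], Albrecht and Magueijo [3] and Barrow [4] proposed to explain these numbers by an early change in $c$. In the prescription of [3,4], which we adopt, eqs.~\eqref{fr} keep their form when $c$ depends on time. The constant $\Lambda$ is a fixed inverse length squared, and matter is created or destroyed as the equations require. This breaks covariance; a covariant substitution of $c(t)$ resolves none of the problems [5].

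Coule [6] observed that the Planck length and time grow as $c$ falls, and demanded that the universe should not return to the Planck epoch. For $c\propto a^n$, with $\hbar$ and $G$ fixed, this requires $n>-3\gamma/5$. Flatness requires $n<(2-3\gamma)/2$ and removing $\Lambda$ requires $n<-3\gamma/2$. He concluded that flatness is attainable only for $\gamma<10/9$ and that the $\Lambda$ problem is never solved. He also argued that a single sudden drop in $c$ gains nothing, and left open the effect of a varying $G$.

Barrow and Magueijo [7] pointed out that their power law models have no Planck epoch in the past. Bassett et al.\ [8] avoided the objection by passing to a theory with two metrics. Barrow [9] obtained the same bound on $n$ for radiation from the growth of horizon entropy, and also treated $\hbar\propto c$. Thermodynamic restrictions are studied in [10] and phase portraits in [11]; for reviews see [12]. As far as we know, the Planck constraint has been applied only to particular falling $c(t)$. We ask from which initial states \emph{some} $c(t)$ succeeds. The answer is the theorem at the end of section 2.2.

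We write the Planck values as
\begin{equation}
l_{pl}^2=\frac{\hbar G}{c^3}=\kappa c^{-r},\qquad t_{pl}=\frac{l_{pl}}{c},
\end{equation}
with constants $\kappa,r>0$. Fixed $\hbar$ and $G$, as in [6], give $r=3$. The choice $\hbar\propto c$ of [3] gives $r=2$. The distance from the Planck epoch is measured by
\begin{equation}
{\cal P}=\max\left\{H^2t_{pl}^2,\ \frac{|k|\,l_{pl}^2}{a^2},\ |\lambda|\,l_{pl}^2\right\}.
\end{equation}
The condition ${\cal P}<1$ is that of [6], with the Hubble time in place of the age and with $\Lambda$ included. By \eqref{fr} it keeps $\rho$ below the Planck density. Any stricter numerical bound on $\cal P$ can be absorbed in $\kappa$.

A \emph{history} is a positive, piecewise continuous $c(t)$ on a finite interval $[t_i,t_f]$, together with the solution of \eqref{fr}. Jumps at the end points are allowed. It is \emph{admissible} if $\rho>0$ and ${\cal P}<1$ throughout, on both sides of every jump. An \emph{initial state} $(a_i,\dot a_i,c_i)$ is assumed to satisfy these two conditions and $\dot a_i>0$. We call it \emph{resolvable} if, for every $\delta>0$, some admissible history leads from it to a state with $\dot a>0$ and
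\begin{equation}\label{goal}
Ht_{pl}<\delta,\qquad \frac{c}{\dot a\chi}<\delta,\qquad |\epsilon|<\delta,\qquad |\Omega_\Lambda|<\delta .
\end{equation}

The argument turns on two dimensionless numbers that do not contain $c$,
\begin{equation}
{\cal A}=\frac{a^2\dot a^{\,r}}{\kappa}\quad(k\neq0),\qquad
{\cal B}=\frac{H^r}{\kappa|\lambda|^{1+r/2}}\quad(\Lambda\neq0).
\end{equation}
For $r=3$ the first is the Newtonian action of a mass $a\dot a^2/G$ moving with speed $\dot a$ through a distance $a$, in units of $\hbar$. Direct substitution gives
\begin{equation}\label{id}
(Ht_{pl})^2|\epsilon|^{1+r/2}=\frac1{\cal A},\qquad
(Ht_{pl})^2|\Omega_\Lambda|^{1+r/2}=\frac1{\cal B}.
\end{equation}
So a state is not resolvable if either $\cal A$ or $\cal B$ is bounded over all its admissible histories. For $r=3$, the values \eqref{obs} already need ${\cal A}>10^{128}$ and ${\cal B}>10^{173}$.

We shall use several forms of the field equations. Eliminating $\rho$ from \eqref{fr} gives
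\begin{equation}\label{acc}
a\ddot a=-b\dot a^2+c^2\left[(1+b)\lambda a^2-bk\right].
\end{equation}
As noted in [11], this is a linear equation for $\dot a^2$ as a function of $a$. Put
\begin{equation}
W=a^{2b}\dot a^2,\qquad U=a^{2b}(\lambda a^2-k),\qquad M=\frac{8\pi G}{3}\rho a^{3\gamma}.
\end{equation}
Then \eqref{fr} and \eqref{acc} become
\begin{equation}\label{wum}
M=W-c^2U,\qquad dW=c^2\,dU,\qquad dM=-U\,d(c^2).
\end{equation}
We also have
\begin{equation}\label{hdot}
\dot H=\frac{kc^2}{a^2}-(1+b)\Omega_mH^2=\lambda c^2-(1+b\Omega_m)H^2 .
\end{equation}
Thus $H$ decreases whenever $H^2\geq\lambda c^2$, and for $\lambda\geq0$
\begin{equation}\label{hmax}
H(t)\leq\max\Big\{H_i,\ \sqrt\lambda\,\sup_{[t_i,t]}c\Big\}.
\end{equation}
It follows that, for $\lambda\geq0$, \emph{$\cal P$ cannot exceed its starting value during a stage in which the universe expands and $c$ does not fall.}

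\subsection*{2.1 Sudden switches in $c$}

Equation \eqref{acc} does not contain $\dot c$. Across a switch, therefore, $a$, $\dot a$, $\cal A$ and $\cal B$ are continuous, while $M$ changes by $-U\Delta(c^2)$.

Switches can always be smoothed. The states $(a,\dot a,c)$ with $\rho>0$ and ${\cal P}<1$ form an open set, and at fixed $(a,\dot a)$ the allowed values of $c$ form an interval. Replace each jump by a short monotonic ramp, and approximate the result uniformly by a smooth function with the same end values. By \eqref{acc}, $a$ and $\dot a$ change by a uniformly small amount. The history remains admissible and the strict inequalities \eqref{goal} survive.

One switch is enough to turn a large $\cal A$ into the required final state. Let $k\neq0$, and suppose that admissible histories reach arbitrarily large $\cal A$ with $|\lambda|a^2$ bounded and $\chi\geq\chi_0>0$. Now switch to $c=\mu\dot a$. For small $\mu$ this gives $\Omega_m>0$ and
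\begin{equation}\label{last}
|\epsilon|=\mu^2,\quad |\Omega_\Lambda|=\mu^2|\lambda|a^2,\quad
\frac{c}{\dot a\chi}\leq\frac{\mu}{\chi_0},\quad
{\cal P}=(Ht_{pl})^2=\frac{1}{\mu^{r+2}{\cal A}} .
\end{equation}
Choosing first $\mu$ small and then $\cal A$ large, we obtain \eqref{goal}.

Consider an open universe with $\Lambda=0$, and hold $c$ fixed. Then $\dot a^2=c^2+Ma^{-2b}$, so $a$ and $\cal A$ grow without bound while ${\cal P}\leq{\cal P}_i$. By \eqref{last} every such state is resolvable. This is the Milne scenario of [3], which therefore does respect the Planck constraint if the switch comes late enough. The contrary conclusion of [6] follows the dilution of the original radiation but leaves out the matter created at the switch.

A flat universe with $\Lambda=0$ is also resolvable. Here $\epsilon=\Omega_\Lambda=0$ and $a(t)$ does not depend on $c$. One waits until $Ht_{pl}<\delta$, and then raises $c$ for a while to make $\chi$ as large as needed before restoring it.

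Now take a closed universe with $\Lambda>0$. It has two special radii, those of the Einstein static and de Sitter universes,
\begin{equation}
a_E^2=\frac{b}{(1+b)\lambda},\qquad a_\Lambda^2=\frac1\lambda .
\end{equation}
We have $U\leq0$, or equivalently $\Omega_m\geq1$, exactly when $a\leq a_\Lambda$. Also
\begin{equation}\label{uprime}
U'(a)=2(1+b)\lambda a^{2b-1}(a^2-a_E^2).
\end{equation}
Between these radii, by \eqref{wum}, a \emph{rise} in $c$ both creates matter and speeds up the expansion.

Suppose an admissible history has reached $a_E\leq a_1\leq a_\Lambda$ with $\dot a_1>0$ and $c=c_1$. Switch to a value $C\geq c_1$ and hold it. Then
\begin{equation}
M=W_1-C^2U_1>0,\qquad W=W_1+C^2(U-U_1).
\end{equation}
Since $U$ increases with $a$, the universe expands to any chosen $a_2>a_1$. It does so admissibly, because $c$ has not fallen. Keep $a_2$ fixed and let $C\to\infty$. Then $W_2\to\infty$, so ${\cal A}_2\to\infty$, while
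\begin{equation}
\chi\geq\int_{a_1}^{a_2}\frac{Ca^{b-1}\,da}{\sqrt W}
\geq\frac{a_2^b-a_1^b}{b\sqrt{W_1/c_1^2+U_2-U_1}}>0
\end{equation}
uniformly in $C$. A second switch, \eqref{last}, now gives \eqref{goal}.

To summarize, all states with $\Lambda=0$ and $k\leq0$ are resolvable. So are all closed states with $\Lambda>0$ and $a_E\leq a_i\leq a_\Lambda$, by one switch up and one switch down. The expansion accelerates between these two switches, but no long inflation is needed, since $a_2/a_1$ can be as close to unity as we please.

\subsection*{2.2 Arbitrary changes in $c$}

The remaining states fall into three classes.

\medskip\noindent\emph{Closed universes with $\Lambda=0$.}
When $\Lambda=0$ we have $\ddot a<0$, so a history that ends expanding has expanded throughout. Equation \eqref{acc} gives
\begin{equation}\label{dA}
\frac{d\ln{\cal A}}{d\ln a}=2-rb(1+\epsilon).
\end{equation}
For $k=1$ we have $l_{pl}^2/a^2={\cal A}^{-1}\epsilon^{-r/2}$. Together with \eqref{id}, this shows that ${\cal P}<1$ is equivalent to
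\begin{equation}\label{epl}
\epsilon>\epsilon_{pl}({\cal A})\equiv\max\left\{{\cal A}^{-2/(r+2)},\ {\cal A}^{-2/r}\right\},
\end{equation}
where $\epsilon_{pl}$ is a decreasing function.

If $rb[1+\epsilon_{pl}({\cal A}_i)]\geq2$, the right side of \eqref{dA} is negative whenever ${\cal A}\leq{\cal A}_i$. Then $\cal A$ never exceeds ${\cal A}_i$ and the state is not resolvable. Otherwise, choose a constant $\epsilon_1>\epsilon_{pl}({\cal A}_i)$ with $rb(1+\epsilon_1)<2$, and set $c=\sqrt{\epsilon_1}\,\dot a$. Then $\dot a\propto a^{-b(1+\epsilon_1)}$, so $a$ and $\cal A$ increase without bound. The history is admissible by \eqref{epl}, and \eqref{last} applies.

In particular no closed state with $\Lambda=0$ is resolvable if $rb\geq2$, that is, if
\begin{equation}
\gamma\geq\frac23+\frac{4}{3r}.
\end{equation}
For $r=3$ this is Coule's $10/9$, now for every $c(t)$. For $r=2$ it is $4/3$, so radiation is again excluded. Below this value there is still a condition on the state; dust with $r=3$ needs ${\cal A}_i>3^{5/2}$.

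Equation \eqref{dA} also gives the cost of the open route. There $\cal A$ can grow only while $\Omega_m<2/(rb)$, and never faster than $a^2$. With radiation, $r=3$ and ${\cal A}_i\sim1$, any history that reaches \eqref{obs} must spend more than 140 e-folds at $\Omega_m<2/3$.

\medskip\noindent\emph{Universes with $\Lambda<0$, or with $\Lambda>0$ and $\Omega_{m,i}<1$.}
If $k\leq0$ or $\Lambda<0$, one of the two forms of \eqref{hdot} gives $\dot H<0$. Hence ${\cal B}\leq{\cal B}_i$ while the universe expands. By \eqref{id}, for $r=3$ this says that
\begin{equation}\label{trade}
|\Omega_\Lambda|\,(Ht_{pl})^{4/5}\quad\mbox{never decreases.}
\end{equation}
A sudden switch leaves this product unchanged, so the bound is sharp.

There remains $k=1$, $\Lambda>0$, $a_i>a_\Lambda$. While $a>a_\Lambda$ we have $W=M+c^2U>0$, so the expansion never stops and $U$ and $\dot U$ stay positive. By \eqref{wum},
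\begin{equation}
\frac{d}{dt}\left(\frac WU\right)=-\frac{M\dot U}{U^2}<0 .
\end{equation}
Since $W/U=H^2/(\lambda-a^{-2})$, we obtain
\begin{equation}
H^2<\frac{H_i^2}{1-a_\Lambda^2/a_i^2}.
\end{equation}
Again $\cal B$ is bounded. No state in this class is resolvable.

\medskip\noindent\emph{Closed universes with $\Lambda>0$ and $a_i<a_E$.}
These succeed if they can reach $a_E$ while still expanding. A lower $c$ helps them to do so, but the Planck constraint limits how low it can go. For $a\leq a_E$ the condition ${\cal P}<1$ reads $c^2>F(a,W)$, where
\begin{equation}
F(a,W)=\max\left\{\left(\frac{\kappa W}{a^{2b+2}}\right)^{2/(r+2)},\ \left(\frac{\kappa}{a^2}\right)^{2/r}\right\}.
\end{equation}
For $W\leq0$ define $F$ by the second entry. Then $F$ is continuous, locally Lipschitz in $W$, and grows more slowly than $W$. So the equation
\begin{equation}\label{crit}
\frac{dW}{da}=F(a,W)\,U'(a)
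\end{equation}
has a unique solution on $0<a\leq a_E$ through each point. Let $W_*(a)$ be the solution with $W_*(a_E)=0$. It is positive for $a<a_E$, because $U'<0$ there by \eqref{uprime}.

Suppose $W_i\leq W_*(a_i)$. While it expands below $a_E$, an admissible history obeys $dW/da=c^2U'<FU'$. It therefore falls strictly below $W_*$. By comparison it then stays below a solution of \eqref{crit} that vanishes before $a_E$, so it cannot reach $a_E$. For $a<a_E$ eq.~\eqref{acc} gives $\ddot a<0$, and an expansion that stops never resumes. Hence ${\cal A}\leq a_E^2\dot a_i^{\,r}/\kappa$ whenever $\dot a>0$, and the state is not resolvable.

Suppose $W_i>W_*(a_i)$. By uniqueness, the solution of \eqref{crit} through this point has $W(a_E)>0$. By continuous dependence the same is true for the history $c^2=(1+\nu)F(a,W)$ with small $\nu>0$. Along it $W$ decreases and so stays above $W(a_E)$, which means that $a_E$ is reached in a finite time. We have ${\cal P}<1$ by construction, and $\rho>0$ because $U<0$. The two switches of section 2.1 then show that the state is resolvable.

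For radiation with $r=3$ the threshold is elementary. With $x=a^2/a_E^2$, eq.~\eqref{crit} becomes
\[
2x\,\frac{d\ln{\cal A}}{dx}=-1-3(1-x)\,\epsilon_{pl}({\cal A}).
\]
This is linear in ${\cal A}^{2/3}$ for ${\cal A}\leq1$ and in ${\cal A}^{2/5}$ for ${\cal A}\geq1$. The value ${\cal A}_*$ corresponding to $W_*$ is given by
\begin{equation}
\begin{aligned}
{\cal A}_*^{2/3}&=\tfrac94x^{-1/3}-3+\tfrac34x, && x_1\leq x\leq1,\\
{\cal A}_*^{2/5}&=\left(4-\tfrac12x_1\right)(x_1/x)^{1/5}-3+\tfrac12x,\quad && 0<x\leq x_1,
\end{aligned}
\end{equation}
where $x_1$, just below $0.2$, solves $9x^{-1/3}+3x=16$. Any initial state with $0<\epsilon_i\leq1$ has ${\cal A}_i>1$, by \eqref{id}. So the conditions $0<\epsilon_i\leq1$ and $0.1\leq\Omega_{\Lambda,i}/\epsilon_i\leq1$ are sufficient, and they involve no fine tuning.

Finally, with $\Lambda>0$ the shape of a successful history is forced. It must increase $\cal B$, so $H_f>H_i$, and \eqref{hmax} gives $H_f\leq\sqrt\lambda\,c_{max}$. It must also reduce $\Omega_\Lambda(Ht_{pl})^2=\lambda\kappa c^{-r}$. Therefore
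\begin{equation}\label{shape}
\frac{c_f}{c_i}=\left[\frac{(\Omega_\Lambda H^2t_{pl}^2)_i}{(\Omega_\Lambda H^2t_{pl}^2)_f}\right]^{1/r},
\qquad \frac{c_{max}}{c_f}\geq\Omega_{\Lambda,f}^{-1/2}.
\end{equation}
The speed of light must end far above its initial value, and must pass through a still higher one on the way.

Collecting these cases with those of section 2.1, we have proved the following.

\medskip\noindent{\bf Theorem.} \emph{Let $\gamma>2/3$ and $r>0$. An initial state is resolvable if and only if one of these holds:}
\begin{enumerate}
\item[(a)] $\Lambda=0$ \emph{and} $k\leq0$;
\item[(b)] $\Lambda=0$, $k=1$ \emph{and} $rb[1+\epsilon_{pl}({\cal A}_i)]<2$;
\item[(c)] $\Lambda>0$, $k=1$, \emph{and either} $a_E\leq a_i\leq a_\Lambda$, \emph{or} $a_i<a_E$ \emph{and} $W_i>W_*(a_i)$.
\end{enumerate}
\emph{The function $c(t)$ can always be taken smooth. In case (c) it cannot be monotonic once $\delta$ is small.}

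\subsection*{2.3 A gradual pulse in $c$}

One might worry that case (c) needs $c$ to change within a Planck time, or needs a function fitted to each initial state. We show that neither is so, for radiation with $r=3$.

Fix $0<\eta\leq1$ and take any closed initial state with
\begin{equation}\label{data}
0.6\leq\lambda a_i^2\leq0.8,\qquad {\cal P}_i\leq\eta^2/100 .
\end{equation}
Choose $c_i<c_f<C$ such that
\begin{equation}\label{choice}
C/c_i\leq(c_f/c_i)^{5/2},\qquad H_C\equiv\sqrt\lambda\,C\geq H_i .
\end{equation}
The history has three stages:
\begin{enumerate}
\item[(i)] $c$ rises to $C$, with $\dot t_{pl}=-\eta$;
\item[(ii)] $c$ stays at $C$ for any time of at least $2/H_C$;
\item[(iii)] $c$ falls to $c_f$, with $\dot t_{pl}=+\eta$.
\end{enumerate}
Afterwards $c$ is constant. Thus $|\dot c/c|\,t_{pl}\leq2\eta/5$ at all times, and by \eqref{hmax} $H\leq H_C$ at all times. In terms of $y=2\lambda a^2-1$, eq.~\eqref{acc} becomes
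\begin{equation}\label{y}
\ddot y=4\lambda c^2y,\qquad \dot y=2H(1+y).
\end{equation}
Initially $0.2\leq y\leq0.6$ and $\dot y>0$, so $y$ increases for ever.

In stage (i) put $t_i=0$ and $T=t_{pl,i}/\eta$, so that $c^2=c_i^2(1-t/T)^{-4/5}$ with $t<T$. From \eqref{data}, $H_iT\leq0.1$ and $\lambda c_i^2T^2\leq0.01$. As long as $y\leq1$, integrating \eqref{y} twice gives
\begin{equation}
y\leq y_i+\dot y_iT+\tfrac{10}{3}\lambda c_i^2T^2\leq0.6+0.32+0.04<1 .
\end{equation}
So $y$ never reaches $1$, and the whole rise takes place at $a<a_\Lambda$, however large $C$ is. There $U<0$, and $M$ increases.

In stage (ii) $M$ is constant. At its end \eqref{y} gives $y\geq0.2\cosh4>5$, that is, $\lambda a^2>3$. Since $\rho>0$, we then have $H^2>C^2(\lambda-a^{-2})>\frac23H_C^2$. Up to this point $c$ has not fallen, so ${\cal P}\leq{\cal P}_i$.

In stage (iii) $U>0$ and $c$ falls, so $M$ increases again. During this stage and ever after, \eqref{choice} gives
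\begin{equation}
{\cal P}\leq H_C^2t_{pl,f}^2=\lambda l_{pl,i}^2\left(\frac{C}{c_i}\right)^2\left(\frac{c_i}{c_f}\right)^5\leq{\cal P}_i .
\end{equation}
The stage therefore lasts less than $t_{pl,f}/\eta\leq0.1/H_C$. By \eqref{acc}, $\dot H\geq-2H^2$, so that $H_C/H_f\leq\sqrt{3/2}+0.2<3/2$. At the end of the pulse
\begin{equation}\label{out}
\left(\frac{c_f}{C}\right)^2\leq\Omega_{\Lambda,f}\leq\frac94\left(\frac{c_f}{C}\right)^2,\qquad
\epsilon_f\leq\frac{\Omega_{\Lambda,f}}{3},\qquad
\frac{\Lambda l_{pl,f}^2}{\Lambda l_{pl,i}^2}=\left(\frac{c_i}{c_f}\right)^3 .
\end{equation}
The height of the pulse is within a factor $3/2$ of the minimum allowed by \eqref{shape}.

As for the horizon, stage (ii) alone contributes
\[
\chi\geq\int\frac{C\,da}{H_Ca^2}\geq1-\frac1{\sqrt3}>0.4 .
\]
After the pulse $U\geq\frac23\lambda a^4$. The comoving distance that light covers in the entire future is therefore at most
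\begin{equation}
\int_0^\infty\frac{c_f\,da}{\sqrt{M_f+\frac23\lambda c_f^2a^4}}
<1.3\left(\frac{\Omega_{\Lambda,f}}{\Omega_{m,f}}\right)^{1/4},
\end{equation}
where we used $\int_0^\infty(1+z^4)^{-1/2}dz<2$ and $\lambda a_f^2>3$. For $C\gg c_f$, everything that an observer will ever see of the later universe lies in a region that was causally connected during the pulse.

For example, take $\eta=0.1$, $\lambda l_{pl,i}^2=10^{-5}$ and $c_f/c_i=10^{39}$. The final value $\Lambda l_{pl}^2=3\times10^{-122}$ is about the observed one. Any $C/c_f$ between $10^{20}$ and $10^{58}$ leaves a radiation dominated universe before nucleosynthesis, which goes on to satisfy \eqref{obs}.

To summarize, a single function $c(t)$, slow on the Planck scale, serves an open set of values of $a_i$, $\dot a_i$ and $\Lambda$. The universe never comes closer to the Planck epoch than it was at the start. Matter is never destroyed, whereas a falling $c$ does destroy it in a closed universe with $\Lambda=0$, cf.\ [10]. With the shortest stage (ii), the whole pulse takes at most $\frac12\ln\frac53+2+0.1<2.4$ e-folds. That a falling $c$ turns $\Lambda$ into matter was shown in [3]. The preceding rise is what makes this compatible with the Planck constraint.

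\subsection*{2.4 Changing $G$, and anisotropy}

Within the prescription \eqref{fr}, the exponent $r$ already allows $G$ to vary as a power of $c$. One can instead make $G=1/\phi$ dynamical, as suggested in [6]; for constant $c$ see [13]. Take the Brans-Dicke equations with varying $c$, eqs.~(1)--(3) of [7], with $\Lambda=0$, $\omega>-3/2$ and $\hbar$ fixed. Put
\[
K=H+\frac{\dot\phi}{2\phi},\qquad S=\frac{2\omega+3}{12}\,\frac{\dot\phi^2}{\phi^2}\geq0 .
\]
Here $K$ is the growth rate of the Einstein frame scale factor, and it equals $H$ once $G$ has settled. Complete the square in the Friedmann equation, and remove $\ddot\phi$ by means of the scalar wave equation. This gives
\begin{equation}
K^2+\frac{kc^2}{a^2}=\frac{8\pi\rho}{3\phi}+S,\qquad
\frac1a\frac{d(aK)}{dt}=-b\,\frac{8\pi\rho}{3\phi}-2S .
\end{equation}
Since $aK$ decreases, a history that ends with $K>0$ has $K>0$ throughout. The number $\hat{\cal A}=\phi a^5K^3/\hbar$ obeys the first identity \eqref{id}, with $r=3$ and $K$ in place of $H$. For $k=1$ and $b\geq2/3$,
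\begin{equation}
\frac{d\ln\hat{\cal A}}{dt}=2K-\frac3K\left(b\,\frac{8\pi\rho}{3\phi}+2S\right)\leq-\frac{2c^2}{a^2K}<0 .
\end{equation}
A Brans-Dicke field therefore cannot rescue a closed universe with $\Lambda=0$ and $\gamma\geq10/9$, whatever $c$ does.

The special role of closed universes with $\Lambda>0$ does not depend on isotropy. We return to constant $G$ and apply the prescription of [3], in which no $\dot c$ terms enter Einstein's equations, to Bianchi models with a comoving fluid. (The anisotropic equations of [9] contain such terms and are different.) With shear $\sigma$, mean expansion rate $H$ and spatial scalar curvature $R$,
\begin{equation}
\dot H=-\sigma^2-4\pi G\gamma\rho+\tfrac16c^2R .
\end{equation}
Every Bianchi type except IX has $R\leq0$ [14]. In all of these $\cal B$ decreases, and the $\Lambda$ problem cannot be solved.

For diagonal type IX, let $H_j$ be the three expansion rates and $R_j$ the eigenvalues of the spatial Ricci tensor. The equations are
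\begin{equation}\label{ix}
\begin{aligned}
\dot H_j+3HH_j&=c^2(\Lambda-R_j)+4\pi G(2-\gamma)\rho,\\
8\pi G\rho&=H_1H_2+H_2H_3+H_3H_1+c^2\left(\tfrac12R-\Lambda\right).
\end{aligned}
\end{equation}
In $\cal P$ we replace $H^2$ by $\max H_j^2$ and $|k|/a^2$ by $\max|R_j|/2$. Let $\gamma<2$, and suppose that initially
\begin{equation}\label{ixc}
R>2\Lambda,\qquad f_j\equiv\Lambda-R_j+\tfrac14(2-\gamma)(R-2\Lambda)>0\quad(j=1,2,3).
\end{equation}
These are open conditions, and for an isotropic metric they reduce to $a_E<a<a_\Lambda$.

Switch to a large $c=C$, which raises $\rho$, and use the variable $s=C(t-t_i)$. Equations \eqref{ix} become the usual ones with $c=1$, with initial rates $H_j/C\to0$ as $C\to\infty$. On a short fixed interval $0\leq s\leq s_2$ the solution therefore tends to the one starting from rest. That solution has $\rho>0$ and rates $f_js+O(s^2)$, which are all positive at $s_2$.

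At $s_2$ switch to $c=\mu C$. For $\mu=0$, eqs.~\eqref{ix} are those of an expanding type I model with $\Lambda=0$ and $\rho>0$. Its volume $V$ grows without bound, with $\rho\propto V^{-\gamma}$ and $\sigma^2\propto V^{-2}$, so $\sigma/H<\delta$ at some finite $s_3$. By continuous dependence this remains true, with $\rho>0$, for small $\mu$ and large $C$. At $s_3$ both $c^2R_j/H^2$ and $\Omega_\Lambda$ are $O(\mu^2)$. The Hubble radius is $O(\mu)$, while light has travelled a distance of at least $s_2$. For fixed $\mu$ we have ${\cal P}=O(C^{-r})$ after the first switch, so the history is admissible for large $C$. Thus every initial state obeying \eqref{ixc} is resolvable, and its shear is removed as well.

To conclude, the Planck constraint of [6] extends to every history of $c$ outside the three cases of the theorem, and can be met within them. When $\Lambda\neq0$, success requires $\Lambda>0$, a closed universe, and a speed of light that first rises and then falls.

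These results concern the non-covariant equations \eqref{fr} and a geometrical $\Lambda$. They do not address vacuum energy generated at later phase transitions, or the origin of density fluctuations. Nor do they supply a dynamical law for $c$: by \eqref{shape} the observed large numbers must reappear as ratios of values of $c$, so that part of the criticism in [6] stands. Any such law has to produce the pulse described by \eqref{shape} if it is to solve the $\Lambda$ problem outside the Planck epoch.

\section*{References}
\begin{enumerate}
\item Y.B. Zeldovich, ``My Universe: selected reviews'', Harwood Academic Press (1992).
\item J.W. Moffat, Int. J. Mod. Phys. D 2 (1993) p.351.
\item A. Albrecht and J. Magueijo, Phys. Rev. D 59 (1999) p.043516.
\item J.D. Barrow, Phys. Rev. D 59 (1999) p.043515.
\item P.P. Avelino and C.J.A.P. Martins, ``Does a varying speed of light solve the cosmological problems?'', astro-ph/9906117.
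\item D.H. Coule, ``Varying $c$ cosmology and Planck value constraints'', gr-qc/9811058.
\item J.D. Barrow and J. Magueijo, ``Solving the flatness and quasi-flatness problems in Brans-Dicke cosmologies with a varying light speed'', astro-ph/9901049.
\item B.A. Bassett, S. Liberati, C. Molina-Par\'{\i}s and M. Visser, ``Geometrodynamics of variable-speed-of-light cosmologies'', astro-ph/0001441.
\item J.D. Barrow, ``Unusual features of varying speed of light cosmologies'', gr-qc/0211074.
\item L.P. Chimento, A.S. Jakubi and D. Pav\'on, ``Varying $c$ and particle horizons'', gr-qc/0103038.\\
D. Youm, ``Variable-speed-of-light cosmology and second law of thermodynamics'', hep-th/0203145.
\item M. Szyd{\l}owski and A. Krawiec, ``Dynamical system approach to cosmological models with a varying speed of light'', gr-qc/0212068.
\item J. Magueijo, ``New varying speed of light theories'', astro-ph/0305457.\\
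M. Bileska, J. Olsen and I. Klebanov, Class. Quant. Grav. 41 (2024) p.183001.
\item Y. Hu, M.S. Turner and E.J. Weinberg, ``Dynamical solutions to the horizon and flatness problems'', astro-ph/9302002.
\item R.M. Wald, Phys. Rev. D 28 (1983) p.2118.
\end{enumerate}
\end{document}
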